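\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Transience of elephant random walks]{A short proof of the transience of multidimensional elephant random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Qin's theorem, conjectured by Bertoin, that the elephant random walk on $\ZZ^d$ ($d\geq 3$) is transient for every memory parameter $p\in[0,1]$. As in that theorem, the expected number of times $n$ with $\|S_n\|\leq n^{\nu}$ is shown to be finite for all $\nu<1/2-1/d$.

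For $p<1$, we bound the point probabilities by $Cn^{-d/2}$ for every fixed sequence of recalled times, using an induction on finite trees. No estimate on the randomness of the memory is needed.
\end{abstract}

\maketitle

\section{General introduction}

\subsection{Definitions and main results}

An elephant random walk builds each new step from a randomly recalled earlier one. The model is due to Sch\"utz and Trimper \cite{ST} on $\ZZ$, and its multidimensional version (MERW) was studied by Bercu and Laulin \cite{BL}. The purpose of this note is to give an elementary proof of its transience in dimensions $d\geq 3$.

Let $D:=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors of $\ZZ^d$. Given a memory parameter $p\in[0,1]$, define a stochastic matrix on $D$ by
\[
K(e,e):=p,\qquad K(e,f):=q:=\frac{1-p}{2d-1}\quad\text{for } f\neq e.
\]
A \emph{memory sequence} is a sequence $u=(u_n)_{n\geq2}$ with $u_n\in\{1,\dots,n-1\}$. For a fixed $u$, let $\PP_u$ be the law of the steps $(\sigma_n)_{n\geq 1}$ given by $\sigma_1=e_1$ and
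\begin{equation}\label{law}
\PP_u(\sigma_n=f\mid\sigma_1,\dots,\sigma_{n-1})=K(\sigma_{u_n},f),\qquad n\geq2,\ f\in D.
\end{equation}
Put $S_0:=0$ and $S_n:=\sigma_1+\dots+\sigma_n$. The MERW is obtained by first drawing the $u_n$ independently and uniformly, so its law $\PP$ is an average of the laws $\PP_u$. It is called transient if, almost surely, it visits each site only finitely often.

Bertoin \cite{Be} conjectured that the MERW has a finite expected number of zeros when $d\geq3$. Qin \cite[Theorem 1.1]{Q1} proved this in the following stronger form, where $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}[Qin]\label{main}
Let $d\geq3$, $p\in[0,1]$ and $\nu\in(0,\frac12-\frac1d)$. The MERW on $\ZZ^d$ with parameter $p$ satisfies
\[
\EE\left(\sum_{n=1}^{\infty}\mathds{1}_{\{\|S_n\|\leq n^{\nu}\}}\right)<\infty .
\]
Consequently, almost surely $\|S_n\|>n^\nu$ for all large $n$, and $S$ is transient.
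\end{theorem}

We deduce it from a bound that does not depend on the memory sequence.

\begin{theorem}\label{local}
Let $d\geq2$ and $p\in[0,1)$. For every memory sequence $u$, every $n\geq2$ and every $x\in\ZZ^d$,
\[
\PP_u(S_n=x)\leq\left(\frac{3}{q\sqrt{n-1}}\right)^{d}.
\]
\end{theorem}

\begin{remark}
(i) The proof in \cite{Q1} has three parts: a coupling with a walk whose coordinates are conditionally independent one-dimensional elephant walks, a Berry--Esseen bound for those walks, and moment estimates for the number of steps along each axis. For $p\geq 1/(2d)$, transience also follows from the Lyapunov function analysis in \cite{Q2}.

(ii) The closest earlier work, and the shortest route to Theorem \ref{main} that we know of for $0<p<1$, is that of Peres and Qin \cite[Proposition 1.1 and Lemma 2.4]{PQ2}. They obtain a bound of order $n^{-d/2}$ for a large class of step-reinforced walks. Their argument rewrites the walk so that some steps are fresh, and encodes it by percolation on a random recursive tree. It then combines a large deviation bound for the number of isolated vertices, proved in \cite{PQ1}, with Esseen's concentration inequality. At $p=0$ the rewriting has no fresh steps, and that proposition does not apply. In dimension one, Murahara and Tokumitsu \cite{MT} bound the characteristic function by using the leaves of the random recursive tree.

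(iii) The proof below uses no coupling, percolation, limit theorem or concentration inequality, and no property of the random recursive tree. It treats all $p\in[0,1)$ at once. Its only tools are the Cauchy--Schwarz inequality and Fourier inversion.
\end{remark}

Theorem \ref{local} also leads to a finer rate of escape. This is not needed for Theorem \ref{main}.

\begin{proposition}\label{escape}
Let $d\geq3$, $p\in[0,1]$ and $\gamma>1/(d-2)$. Almost surely, the MERW satisfies $\|S_n\|>n^{1/2}(\log n)^{-\gamma}$ for all large $n$.
\end{proposition}

\begin{remark}
The case $\gamma=3$, $p\geq1/(2d)$ is \cite[Proposition 1.2]{Q1}. For $p=1/(2d)$, which is simple random walk, the threshold $1/(d-2)$ is optimal \cite{DE}. The phase transitions in dimensions $1$ and $2$ are separate theorems of \cite{Q1}, which we do not reprove.
\end{remark}

\subsection{Introduction to the proofs and the techniques}

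\subsubsection{Notation}
For $g:D\to\CC$, write $|g|_\infty:=\max_{e\in D}|g(e)|$ and $Kg(e):=\sum_{f\in D}K(e,f)g(f)$. Note that $|Kg|_\infty\leq|g|_\infty$. Products of functions are pointwise. The letter $C$ stands for constants that depend only on $d$ and $p$. In the two lemmas below, $d\geq 2$ and $\theta\in\RR^d$ are fixed, and
\[
z(e):=\exp(\ii\,\theta\cdot e),\qquad s:=\sum_{j=1}^d\sin^2\theta_j,\qquad \rho:=\exp(-q^2s/9)\in(0,1].
\]

\subsubsection{A two-step contraction}
The map $g\mapsto K(zg)$ is not a strict contraction, as $g=\bar z$ shows. It becomes one, when $\rho<1$, if $g$ is averaged first.

\begin{lemma}\label{twostep}
For every $g:D\to\CC$, we have $|K(z\,Kg)|_\infty\leq\rho^3|g|_\infty$.
\end{lemma}

Operators of this kind go back to Nagaev \cite{Na}. Estimating two consecutive steps together is a known device in local limit theorems for Markov chains; see Merlev\`ede, Peligrad and Peligrad \cite{MPP}.

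\subsubsection{Induction on trees}
Let $T$ be a finite rooted tree with $|T|$ vertices. Give the root a direction $e\in D$. Then give each other vertex $v$, parents before children, a direction $\sigma_v$ drawn from $K(\sigma_{\mathrm{parent}(v)},\cdot)$ with fresh randomness. This is a tree-indexed Markov chain \cite{BP}. Writing $\mathbf E_e$ for its expectation, set
\[
\varphi_T(e):=\mathbf E_e\exp\Big(\ii\,\theta\cdot\sum_{v\in T}\sigma_v\Big).
\]
By \eqref{law}, the characteristic function of $S_n$ under $\PP_u$ is $\varphi_T(e_1)$, where $T$ is the tree on $\{1,\dots,n\}$ in which $u_j$ is the parent of $j$. The link between elephant walks and such trees is due to K\"ursten \cite{Ku}. Our main observation is that $\varphi_T$ is exponentially small in $|T|$ whatever the shape of $T$.

\begin{lemma}\label{tree}
For every finite rooted tree $T$,
\[
\textup{(a)}\quad|\varphi_T|_\infty\leq\rho^{|T|-1},\qquad\qquad \textup{(b)}\quad|K\varphi_T|_\infty\leq\rho^{|T|+1}.
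\]
\end{lemma}

Only (a) is used later. The spare factor $\rho$ in (b) is what closes the induction. A vertex with at least two children collects enough spare factors from its subtrees, and Lemma \ref{twostep} applies at every other vertex.

\subsubsection{Organization of the paper}
Section \ref{proofs} proves the two lemmas and Theorems \ref{local} and \ref{main}. Proposition \ref{escape} is proved in Section \ref{related}.

\section{Proofs of the main results}\label{proofs}

\subsection{The characteristic function}

\begin{proof}[Proof of Lemma \ref{twostep}]
Fix $e\in D$, and let $m:=2d-1\geq3$ and $Z:=\sum_{f\neq e}z(f)$. We have
\[
K(z\,Kg)(e)=\sum_{f,h\in D}K(e,f)K(f,h)\,z(f)g(h),
\]
and the weights $K(e,f)K(f,h)$ sum to $1$. The $m$ terms with $f\neq e$ and $h=e$ each have weight $q^2$, and they add up to $q^2Zg(e)$. Bounding the other terms by their moduli gives
\begin{equation}\label{group}
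|K(z\,Kg)(e)|\leq\big(1-mq^2+q^2|Z|\big)\,|g|_\infty .
\end{equation}
Every axis contains a direction $f\neq e$, so the Cauchy--Schwarz inequality yields
\[
(\operatorname{Re}Z)^2\leq m\sum_{f\neq e}\big(1-\sin^2(\theta\cdot f)\big)\leq m(m-s).
\]
Opposite directions cancel in $\operatorname{Im}Z$, so $(\operatorname{Im}Z)^2=\sin^2(\theta\cdot e)\leq s$. Since $m-1\geq 2m/3$, it follows that $|Z|^2\leq m^2-(m-1)s\leq(m-s/3)^2$, that is, $|Z|\leq m-s/3$. The factor in \eqref{group} is therefore at most $1-q^2s/3\leq\rho^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
We use induction on $|T|$. Let $T_1,\dots,T_k$ ($k\geq0$) be the subtrees rooted at the children of the root. They receive their directions independently, so
\[
\varphi_T=z\prod_{j=1}^kK\varphi_{T_j}.
\]
By (b) for the subtrees, $|\varphi_T|_\infty\leq\prod_{j}\rho^{|T_j|+1}=\rho^{|T|-1+k}$. This proves (a), and it also proves (b) when $k\geq2$.

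If $k\leq1$, then $\varphi_T=z\,Kg$, where $g=\varphi_{T_1}$ for $k=1$ and $g\equiv1$ for $k=0$. In both cases $|g|_\infty\leq\rho^{|T|-2}$: by (a) for $T_1$ in the first, and because $1\leq\rho^{-1}$ in the second. Lemma \ref{twostep} now gives (b).
\end{proof}

\subsection{Proofs of Theorems \ref{local} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{local}]
Let $b:=q^2(n-1)/9$. By Lemma \ref{tree}(a), the characteristic function of $S_n$ under $\PP_u$ has modulus at most $\exp(-b\sum_j\sin^2\theta_j)$. Fourier inversion and the inequality $\sin t\geq2t/\pi$ on $[0,\pi/2]$ give
\[
\PP_u(S_n=x)\leq\left(\frac1{2\pi}\int_{-\pi}^{\pi}\exp(-b\sin^2t)\,dt\right)^{d}
\leq\left(\int_0^\infty\exp(-by^2)\,dy\right)^{d}\leq b^{-d/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p=1$, then $S_n=ne_1$ and the claim is clear. Let $p<1$. A ball of radius $r\geq1$ centered at $0$ contains at most $(3r)^d$ lattice points. Averaging Theorem \ref{local} over $u$, we get
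\begin{equation}\label{ball}
\PP(\|S_n\|\leq r)\leq C\,(r/\sqrt n)^{d},\qquad n\geq2,\ r\geq1.
\end{equation}
For $r=n^\nu$ this bound is summable in $n$, because $d(\frac12-\nu)>1$. The almost sure statements follow from the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
The distribution of $u$ played no role. Theorem \ref{main} thus holds for every mixture of the laws $\PP_u$, for instance when the elephant favors recent steps or remembers only a prescribed part of its past.
\end{remark}

\section{A related result: the rate of escape}\label{related}

We follow the classical scheme of Dvoretzky and Erd\H{o}s \cite{DE}. A walk that enters a ball of radius $r$ spends a time of order $r^2$ near it, so \eqref{ball} controls hitting probabilities. In this section the uniform distribution of the $u_n$ is used.

\begin{proof}[Proof of Proposition \ref{escape}]
Again we may assume $p<1$. Let $\FF_n:=\sigma(S_1,\dots,S_n)$. Since $\sum_fK(e,f)f=(p-q)e$, we have $\EE(\sigma_{n+1}\mid\FF_n)=(p-q)S_n/n$. Hence
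\[
\EE(\|S_{n+1}\|^2\mid\FF_n)\leq(1+2/n)\|S_n\|^2+1 .
\]
Iterating, and using $(1+2/n)^n\leq 8$, we obtain
\begin{equation}\label{second}
\EE(\|S_{n+k}\|^2\mid\FF_n)\leq8(\|S_n\|^2+k),\qquad0\leq k\leq n.
\end{equation}

Take integers $N\geq2$ and $r\geq1$ with $r^2\leq N$, and let $\tau:=\inf\{n\geq N:\|S_n\|\leq r\}$. On $\{\tau=n\}$, for $0\leq k<r^2$, Markov's inequality and \eqref{second} show that $\PP(\|S_{n+k}\|>6r\mid\FF_n)\leq16/36<1/2$. Summing over these $k$ and over $N\leq n\leq2N$, and then applying \eqref{ball}, we find
\[
\frac{r^2}{2}\,\PP(\tau\leq2N)\leq\sum_{\ell=N}^{3N}\PP(\|S_\ell\|\leq6r)\leq CN(r/\sqrt N)^d .
\]
Thus $\PP(\tau\leq2N)\leq C(r/\sqrt N)^{d-2}$.

Now let $N=2^j$ and $r=\lceil\sqrt{2N}(\log N)^{-\gamma}\rceil$, so that $r^2\leq N$ for large $j$. The last bound is $O(j^{-\gamma(d-2)})$, which is summable in $j$. By the Borel--Cantelli lemma, almost surely, for all large $j$ and all $n\in[N,2N]$, we have $\|S_n\|>r\geq n^{1/2}(\log n)^{-\gamma}$.
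\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} I. Benjamini and Y. Peres. Markov chains indexed by trees. \emph{Ann. Probab.} 22 (1994), 219--243.

\bibitem{BL} B. Bercu and L. Laulin. On the multi-dimensional elephant random walk. \emph{J. Stat. Phys.} 175 (2019), 1146--1163.

\bibitem{Be} J. Bertoin. Counting the zeros of an elephant random walk. \emph{Trans. Amer. Math. Soc.} 375 (2022), 5539--5560.

\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s. Some problems on random walk in space. In \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 353--367. Univ. of California Press, 1951.

\bibitem{Ku} R. K\"ursten. Random recursive trees and the elephant random walk. \emph{Phys. Rev. E} 93 (2016), 032111.

\bibitem{MPP} F. Merlev\`ede, M. Peligrad and C. Peligrad. On the local limit theorems for lower psi-mixing Markov chains. arXiv:2110.10193, 2021.

\bibitem{MT} H. Murahara and G. Tokumitsu. Optimal rates in local and central limit theorems for the elephant random walk. arXiv:2610.35019, 2026.

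\bibitem{Na} S. V. Nagaev. Some limit theorems for stationary Markov chains. \emph{Theory Probab. Appl.} 2 (1957), 378--406.

\bibitem{PQ1} Y. Peres and S. Qin. Mixing times of step-reinforced random walks. arXiv:2604.07207, 2026.

\bibitem{PQ2} Y. Peres and S. Qin. Transition probabilities of step-reinforced random walks. arXiv:2604.07227, 2026.

\bibitem{Q1} S. Qin. Recurrence and transience of multidimensional elephant random walks. \emph{Ann. Probab.} 53 (2025), 1049--1078. Statement numbers refer to arXiv:2309.09795.

\bibitem{Q2} S. Qin. Recurrence-transience phase transition of the step-reinforced random walk at $1/2$. \emph{Probab. Theory Related Fields} 194 (2026), 485--540.

\bibitem{ST} G. M. Sch\"utz and S. Trimper. Elephants can always remember: Exact long-range memory effects in a non-Markovian random walk. \emph{Phys. Rev. E} 70 (2004), 045101.

\end{thebibliography}

\end{document}
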